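\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}

\title{Tracing counters in reachability networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sequence of transpositions in $S_n$ is a $t$-reachability network if its
subsequences can carry $(1,\dots,t)$ to every $t$-tuple of distinct points.
Groenland, Johnston, Radcliffe and Scott proved that the minimum length of a
$2$-reachability network is $\lceil 3n/2\rceil-2$, and Janzer, Johnson and
Leader gave a second proof using a potential function. We give a simpler proof,
in which the lower bound comes from following one counter backwards through the
network. An extension of the idea, with a matching construction, shows that the
minimum length for any fixed $t$ is $(2-2^{-\lfloor t/2\rfloor}+o(1))n$.
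\end{abstract}

\section{Introduction}

Let $T_1,\dots,T_\ell$ be a sequence of transpositions of $[n]=\{1,\dots,n\}$,
and place $t$ labelled counters on the positions $1,\dots,t$. In a \emph{run}, we
go through the sequence in order and either apply or skip each transposition.
Applying $(a,b)$ exchanges the contents of its two \emph{ends}, the positions $a$
and $b$. The sequence is a \emph{$t$-reachability network} if, for all distinct
\emph{targets} $x_1,\dots,x_t\in[n]$, some run finishes with counter $j$ on $x_j$
for each $j$. (Composing permutations in the opposite order merely reverses the
sequence.)

The case $t=n$ is that of permutation networks, where the minimum length is
asymptotic to $n\log_2 n$ (see \citet{waksman}). For $t=1$, the minimum is easily
seen to be $n-1$. \citet{gjrs} studied the values of $t$ in between, and their
main theorem gives the answer for two counters.

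\begin{theorem}[\citet{gjrs}]\label{thm:two}
For every $n\geq2$, the minimum length of a $2$-reachability network on $[n]$ is
$\lceil 3n/2\rceil-2$.
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem~\ref{thm:two}.
We know of two earlier proofs of the lower bound. Both rest on the observation
that $n-2$ transpositions are spent on making new positions accessible, so that
the task is to find $n/2$ more. \citet{gjrs} first put the network into a normal
form. They then define a deficit for each subtree of a spanning tree and bound it
by induction, treating the two roots separately. The shorter proof of
\citet[Section~2]{jjl} follows the digraph of reachable pairs as it evolves. They
introduce a directed variant of a clique, called a nice clique, and show by a case
analysis that the number of non-isolated vertices plus half the size of a largest
nice clique grows by at most one at each step.

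We keep the opening observation, along with the terms active, black and red from
\citet{gjrs}, but we count the remaining transpositions directly. Retracing the
steps of a counter from its final position leads to an end of one of these
transpositions, and different final positions lead to different ends. This
injection takes the place of the auxiliary graphs and their invariants.

Working backwards is also effective when there are more counters. For fixed
$t\geq3$, \citet{gjrs} constructed networks of length $(2+o(1))n$ and asked for
the minimum (their Problem~1). We find its leading term.

\begin{theorem}\label{thm:many}
For fixed $t\geq2$, the minimum length of a $t$-reachability network on $[n]$ is
$(2-2^{-\lfloor t/2\rfloor}+o(1))n$ as $n\to\infty$.
\end{theorem}

Section~\ref{sec:two} contains the whole proof of Theorem~\ref{thm:two}.
Theorem~\ref{thm:many} is proved in Section~\ref{sec:many}, and
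Section~\ref{sec:open} lists two questions that remain.

\section{The exact bound for two counters}\label{sec:two}

By \emph{time $i$} we mean the moment just after $T_i$ has been applied or
skipped, with time $0$ being the start of the run.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
\emph{Upper bound.} We use the construction of \citet{gjrs}, in recursive form.
For $n=2$ take $(1,2)$, and for $n=3$ take $(1,2),(1,3),(1,2)$, whose subsequences
give all of $S_3$. To pass from $n$ to $n+2$, append
\[
  (1,n+1),\ (2,n+2),\ (n+1,n+2).
\]
If both targets lie in $[n]$, the old network suffices, and if neither does, the
three new transpositions suffice. If exactly one target $z$ lies in $[n]$, use the
old network to send the appropriate counter to $z$ and the other to some
$j\in\{1,2\}\setminus\{z\}$. Then apply $(j,n+j)$ and, if necessary, $(n+1,n+2)$.

\medskip
\emph{Lower bound.} Let $T_1,\dots,T_\ell$ be a $2$-reachability network. Call a
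position \emph{active} at time $i$ if some run has a counter on it at that time.
Colour $T_i$ \emph{red} if both its ends are active at time $i-1$, and
\emph{black} otherwise. A red transposition activates no new position and a black
one activates at most one, so at least $n-2$ transpositions are black.

Now take a counter that finishes on a position $x$, and follow it backwards from
time $\ell$. Suppose that it is on $v$ at time $i\geq1$.
\begin{itemize}
  \item If $v$ is not an end of $T_i$, the counter was on $v$ at time $i-1$.
  \item If $v$ is an end of $T_i$ and $T_i$ is black, then at time $i-1$ the
        counter was on the only active end of $T_i$.
  \item If $v$ is an end of $T_i$ and $T_i$ is red, we stop and set $f(x)=(i,v)$.
\end{itemize}
This trace depends only on $x$, and not on the run or the counter. It must stop at
a red transposition: otherwise $x$ would determine where the counter started,
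whereas either counter can finish on $x$. So $f$ is defined on all of $[n]$. It is
injective, because for $x\neq y$ some run finishes with counters on $x$ and $y$,
and these counters are never in the same place at the same time. Each red
transposition has two ends, so at least $n/2$ transpositions are red, and
\[
  \ell\geq n-2+\lceil n/2\rceil=\lceil 3n/2\rceil-2. \qedhere
\]
\end{proof}

\section{Asymptotics for $t$ counters}\label{sec:many}

In the proof above, a single target forces a counter to be in a certain place at
a certain time. With more counters, several targets may do this together, and we
weight each position according to how many targets are needed. For the matching
construction, we borrow from \citet{gjrs} the idea of routing through a sparse
bipartite graph with one small side. We combine it with knockout tournaments,
which were suggested by the partial gossiping problem (see \citet{changtsay}).

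\begin{proof}[Proof of Theorem~\ref{thm:many}]
Write $k=\lfloor t/2\rfloor$ and $s=2^k$.

\medskip
\emph{Upper bound.} Fix an integer $D\geq s$, put $C=D^{2t+1}$, and let $n$ be
large. Partition $[n]$ into $[t]$, a set $P$ and some \emph{blocks} of size $s$,
where $n/D+sC\leq|P|\leq n/D+sC+s$.

We first join each block to $s$ distinct points of $P$, so as to form a bipartite
graph $G$ with maximum degree at most $D$ and no cycle of length at most $2t$.
The usual greedy method does this one block at a time. Indeed, at any stage at
most $n/D$ points of $P$ have degree $D$, and a ball of radius $2t$ has at most
$C$ vertices. We can therefore join the next block to $s$ points of degree less
than $D$ whose pairwise distances exceed $2t$. Label the neighbours of each block
$B$ as $p(y)$ for $y\in B$.

A \emph{knockout} on a block has $k$ rounds. In each round we pair up the
surviving positions, list one transposition for each pair, and eliminate one
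position from each pair. This uses $s-1$ transpositions. Any given position can be
sent to $k+1$ different positions: one eliminated in each round, and the final
survivor.

Our network has four stages.
\begin{enumerate}
  \item A $t$-reachability network on $[t]\cup P$ of length $O_t(|P|)$. For
        example, take a permutation network on $[t]$ followed by all $(j,v)$ with
        $j\in[t]$ and $v\in P$.
  \item The transposition $(p(y),y)$ for every $y$ that lies in a block.
  \item A knockout on each block.
  \item A second copy of stage 1.
\end{enumerate}
Its length is at most $(2-2^{-k})n+O_t(n/D)+O_{t,D}(1)$. Since $D$ is arbitrary,
it is enough to check that this is a $t$-reachability network.

Let $X$ be the set of targets. At most $t$ blocks meet $X$, so these blocks and
their neighbours span a forest in $G$. Since $2(k+1)>t$, at most one block
contains more than $k$ targets. Root each tree at a block, taking this exceptional
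block as a root if it exists, and list the blocks meeting $X$ in order of depth.
A root shares no neighbour with earlier blocks. Any other block $B$ shares only
its parent, say $p(z)$ with $z\in B$.

For a root $B$, let $\pi_B$ be the identity. Any other listed block $B$ contains
at most $k$ targets, so its knockout can perform a permutation $\pi_B$ with
$\pi_B(z)\notin X$. For each target $x$ in a block $B$, put $y_x=\pi_B^{-1}(x)$.
Then $p(y_x)$ is not a neighbour of an earlier block, so the points $p(y_x)$ are
all distinct. We send the counter with target $x$ to $p(y_x)$ in stage 1, to $y_x$
in stage 2, and to $x$ in stage 3. The counters with targets in $[t]\cup P$ are
sent to their own starting positions in stage 1, and to their targets in stage 4.

\medskip
\emph{Lower bound.} Given a $t$-reachability network $T_1,\dots,T_\ell$, colour it
as in Section~\ref{sec:two}. As before, at least $n-t$ transpositions are black.

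Say that $X\subseteq[n]$, with $1\leq|X|\leq k$, \emph{forces} $v$ at time $i$ if
every run that finishes with all of $X$ occupied has a counter on $v$ at time $i$.
Let $w_i(v)$ be the least size of such a set, or $\infty$ if there is none. Put
\[
  \varphi(w)=\max\{2^{1-w}-2^{-k},\,0\}
  \qquad\text{and}\qquad
  \Phi_i=\sum_{v\in[n]}\varphi(w_i(v)).
\]
The function $\varphi$ is non-increasing and vanishes for $w>k$. We have
$\Phi_\ell=n\varphi(1)$. Only the starting positions can be forced at time $0$, so
$\Phi_0\leq t\varphi(1)$. If $T_i=(a,b)$, then only the terms for $a$ and $b$ can
differ between $\Phi_{i-1}$ and $\Phi_i$.

Suppose that $T_i$ is black, with $b$ inactive at time $i-1$. Then no run has
counters on both $a$ and $b$ at time $i$. Any two sets of size at most $k$ can be
occupied together at the finish, so at most one of $a$ and $b$ is forced at time
$i$. A set that forces either of them also forces $a$ at time $i-1$. Hence
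$\Phi_i\leq\Phi_{i-1}$.

Suppose that $T_i$ is red, and let $q=w_i(a)$ and $r=w_i(b)$. If $q+r\leq k$, then
the union of two smallest forcing sets forces both $a$ and $b$ at time $i$, and so
also at time $i-1$. If $q+r>k$, then $\varphi(q+r)=0$. In either case,
\[
  \Phi_i-\Phi_{i-1}\leq\varphi(q)+\varphi(r)-2\varphi(q+r).
\]
The right-hand side is at most $1$ if $q$ or $r$ is infinite, and otherwise it is
at most
\[
  2^{1-q}+2^{1-r}-2^{2-q-r}=1-(1-2^{1-q})(1-2^{1-r})\leq1.
\]
The number of red transpositions is therefore at least
$\Phi_\ell-\Phi_0\geq(1-2^{-k})(n-t)$, and so $\ell\geq(2-2^{-k})(n-t)$.
\end{proof}

\section{Open problems}\label{sec:open}

By Theorem~\ref{thm:many}, a third counter costs only $o(n)$ extra
transpositions. We do not know the order of this cost.

\begin{problem}
By how much does the minimum length of a $3$-reachability network on $[n]$ exceed
$3n/2$?
\end{problem}

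\citet{gjrs} also considered networks in which every transposition has $1$ as an
end, and showed that their minimum length lies between $(2-1/t)n-O_t(1)$ and
$(2+o(1))n$. Theorem~\ref{thm:many} improves the lower bound for $t\geq6$, but our
construction uses other transpositions, so it leaves this part of their question
unanswered.

\begin{problem}
For each fixed $t$, determine the leading term of the minimum length of a
$t$-reachability network in which every transposition has $1$ as an end.
\end{problem}

\begin{thebibliography}{4}

\bibitem[Chang and Tsay(1996)]{changtsay}
G.~Chang and Y.~Tsay.
\newblock The partial gossiping problem.
\newblock \emph{Discrete Mathematics}, 148(1--3):9--14, 1996.

\bibitem[Groenland et~al.(2025)]{gjrs}
C.~Groenland, T.~Johnston, J.~Radcliffe, and A.~Scott.
\newblock Short reachability networks.
\newblock \emph{Discrete Mathematics and Theoretical Computer Science},
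27(3), \#14, 2025.
\newblock First version arXiv:2208.06630, 2022.

\bibitem[Janzer et~al.(2022)]{jjl}
B.~Janzer, J.~R. Johnson, and I.~Leader.
\newblock Partial shuffles by lazy swaps.
\newblock arXiv:2210.13286, 2022.

\bibitem[Waksman(1968)]{waksman}
A.~Waksman.
\newblock A permutation network.
\newblock \emph{Journal of the ACM}, 15(1):159--163, 1968.

\end{thebibliography}

\end{document}
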